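\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{corollary}[lemma]{Corollary}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}

\title{The Alexander method for infinite-type surfaces\\ via words of length three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Hern\'andez Hern\'andez, Morales and Valdez: every orientable surface of infinite type carries a countable family of essential curves and arcs that detects whether a homeomorphism is isotopic to the identity. The proof does not use the finite-type Alexander method. When the boundary is empty, our curves represent words of length at most three in a free basis of the fundamental group, and the main step is a cancellation argument in that group.
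\end{abstract}

\section{Introduction}

Let $S$ be a connected orientable surface. The isotopy classes of its homeomorphisms form the extended mapping class group $\mathrm{MCG}^*(S)$. This group permutes the isotopy classes of essential curves, and so it acts on the curve complex $\mathcal{C}(S)$. When $\pi_1(S)$ is finitely generated, the usual tool for recognizing a mapping class from its effect on curves and arcs is the \emph{Alexander method}, see \cite[\S 2.3]{FM}.

The purpose of this note is to give a short proof of the infinite-type version, which is due to Hern\'andez Hern\'andez, Morales and Valdez \cite[Theorem 1.1]{HMV}.

\begin{theorem}\label{main}
Every connected orientable surface $S$ of infinite type, with or without boundary, carries a countable collection $\Gamma$ of essential curves and arcs with the following property. If a homeomorphism $h$ of $S$ fixes $\partial S$ pointwise and $h(\gamma)$ is isotopic to $\gamma$ for each $\gamma\in\Gamma$, then $h$ is isotopic to the identity relative to $\partial S$. Moreover, $\Gamma$ omits infinitely many vertices of $\mathcal{C}(S)$.
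\end{theorem}

The components of $\partial S$ need not be compact. We do not assume that $h$ preserves orientation, so \cite[Corollary 1.2]{HMV} follows at once:

\begin{corollary}
If $S$ is as above and $\partial S=\varnothing$, then $\mathrm{MCG}^*(S)$ acts faithfully on $\mathcal{C}(S)$.
\end{corollary}

The proof in \cite{HMV} divides $S$ into finite-type pieces of large complexity and straightens $h$ along the dividing curves, with the help of obstruction theory. It then applies the finite-type Alexander method to a suitable system in each piece, using transverse curves to exclude twists between pieces. Hern\'andez Hern\'andez and Hidber \cite{HH} follow this plan for non-orientable surfaces and dispense with the obstruction theory. Dickmann \cite{Di} treats noncompact boundary. Shapiro \cite{Sh} iterates the finite-type method to straighten any locally finite \emph{Alexander system}, that is, a family of pairwise non-isotopic curves and arcs in minimal position, no three of which meet pairwise. The collection built in \cite{HMV} is such a system. These conditions serve to isotope many curves simultaneously. They are not part of Theorem \ref{main}, and we neither need nor claim them.

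We work instead in the free group $\pi_1(S)$. Any one, two or three elements of a suitable basis have a product, for some order and signs, that is represented by a simple closed curve. An automorphism that preserves these products up to conjugacy and inversion is inner. We conclude by the classical equivalence of homotopy and isotopy, which is also used in \cite{HMV}. Thus there is no reduction to finite type, and there are no twists to exclude.

The algebra has well-known precedents. It adapts Serre's argument that pairwise intersecting subtrees have a common point \cite[\S I.6.5]{Se}. Culler and Vogtmann \cite{CV} use words of length at most two to single out a marked rose, and Grossman \cite{Gr} applies to mapping class groups the fact that an automorphism of a free group preserving all conjugacy classes is inner. Das, Gadgil and Nair \cite{DGN} use a similar cancellation argument on noncompact surfaces to pass from free to based homotopy.

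\medskip
\textbf{Reader's guide}. In \S\ref{prelim} we fix terminology and state two classical facts. Theorem \ref{main} is proved in \S\ref{method}. The appendix derives the equivalence of homotopy and isotopy from the case of a single curve or arc, so that no part of the passage to infinite type is left inside that citation.

\section{Preliminaries}\label{prelim}

Throughout, $S$ is a connected, orientable, second countable surface of \emph{infinite type}, meaning that $\pi_1(S)$ is not finitely generated. We fix a triangulation of $S$.

A \emph{curve} is an unoriented embedded circle. It is \emph{essential} unless it bounds a disc or a once-punctured disc, or is isotopic to a component of $\partial S$. An \emph{arc} is an embedded interval with endpoints on $\partial S$. It is \emph{proper} if it meets $\partial S$ only at its endpoints, and \emph{essential} unless it is isotopic into $\partial S$. Isotopies of arcs and homotopies of paths fix the endpoints, and we write $\simeq$ for homotopy of paths. A homeomorphism $h$ induces an automorphism $h_*$ of $\pi_1(S)$, well defined up to inner automorphisms.

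The first fact is the usual reason why $\pi_1(S)$ is free. A connected noncompact triangulated surface without boundary has a \emph{spine}: a connected subgraph $G$ of the $1$-skeleton whose inclusion induces an isomorphism of fundamental groups \cite[Lemma 2.1]{Wh}.

The second fact goes back to Baer and Epstein, see \cite{Ep} and \cite{CC}. It is proved in the appendix in exactly the following form.

\begin{theorem}[Homotopy and isotopy]\label{BE}
Let $h$ be a homeomorphism of $S$ fixing $\partial S$ pointwise. Suppose that either
\begin{enumerate}
\item[(a)] $\partial S=\varnothing$ and $h_*$ is inner, or
\item[(b)] $\partial S\neq\varnothing$ and $h\circ\alpha\simeq\alpha$ for every path $\alpha$ with endpoints on $\partial S$.
\end{enumerate}
Then $h$ is isotopic to the identity relative to $\partial S$.
\end{theorem}

\section{Alexander method}\label{method}

We first construct the curves, then prove the algebraic lemma, and then show that the inessential curves can be discarded. Theorem \ref{main} follows. We close with a supplement on local finiteness.

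For the next three lemmas, assume that $\partial S=\varnothing$. Choose a spine $G$ and a maximal tree $T\subset G$. The edges $e_1,e_2,\dots$ of $G$ outside $T$, once oriented, determine a free basis $x_1,x_2,\dots$ of $\pi_1(S)$. This basis is infinite because $S$ has infinite type.

\begin{lemma}\label{curves}
For each finite nonempty set $A\subset\N$ there is a curve $\gamma_A$ that represents the conjugacy class of a product $w_A$ of the letters $x_i$, $i\in A$, in which each letter occurs once, with exponent $\pm1$.
\end{lemma}

\begin{proof}
Take the edges $e_i$, $i\in A$, together with the smallest subtree of $T$ containing their endpoints. A regular neighbourhood of this graph is a disc $D$ with one band attached for each $i\in A$. Join the endpoints of the cores of the bands in pairs by disjoint chords of $D$. The cores and chords form a union of disjoint circles. If there is more than one circle, then two endpoints $a,b$ that are consecutive on $\partial D$ lie on different circles. Replacing their chords $aa'$ and $bb'$ by $ab$ and $a'b'$ keeps the chords disjoint and merges those two circles. Repeating this, we obtain a single curve that runs once through each band.
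\end{proof}

\begin{definition}
For $N\subset\N$, let $\Gamma_N$ consist of the essential curves among the $\gamma_A$ with $A\subset N$ and $1\le|A|\le3$.
\end{definition}

Only the case $N=\N$ is needed for Theorem \ref{main}. The next lemma is the heart of the proof.

\begin{lemma}\label{algebra}
Let $N\subset\N$ have at least three elements. Let $\varphi$ be an automorphism of $\pi_1(S)$ that sends $w_A$ to a conjugate of $w_A^{\pm1}$ whenever $A\subset N$ and $1\le|A|\le3$. Then $\varphi$ agrees with an inner automorphism on $\{x_i:i\in N\}$.
\end{lemma}

\begin{proof}
All indices below lie in $N$, and we may suppose that $1,2,3\in N$. Write $\varphi(x_i)=u_ix_i^{\epsilon_i}u_i^{-1}$ with $\epsilon_i=\pm1$. Here $u_i$ may be replaced by any element of the coset $L_i=u_i\langle x_i\rangle$.

\emph{The cosets meet pairwise.} Given $i\ne j$, choose $u_i\in L_i$ and $u_j\in L_j$ so that the reduced word $v=u_i^{-1}u_j$ is as short as possible. Then $v$ does not begin with $x_i^{\pm1}$ or end with $x_j^{\pm1}$. Hence $\varphi(w_{\{i,j\}})$ is conjugate to a cyclically reduced word
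\[
x_i^{\pm1}\,v\,x_j^{\pm1}\,v^{-1}
\]
of length $2+2|v|$. It is also conjugate to a word of length $2$, so $v=1$.

\emph{The cosets have a common element.} Since $L_1$ meets $L_2$, we may compose $\varphi$ with an inner automorphism to arrange that $L_1=\langle x_1\rangle$ and $L_2=\langle x_2\rangle$. Any other $L_j$ contains some $x_1^m$ and some $x_2^n$. Then $x_1^{-m}x_2^n\in\langle x_j\rangle$, which forces $m=n=0$. Thus $1\in L_i$ and $\varphi(x_i)=x_i^{\epsilon_i}$ for every $i$.

\emph{The signs are positive.} Abelianizing the hypothesis on $w_{\{i,j\}}$ gives $\epsilon_i=\epsilon_j$. Write $w_{\{1,2,3\}}=abc$, where $a,b,c$ are its three letters with their exponents. If all signs were $-1$, its image would be $a^{-1}b^{-1}c^{-1}$. This is not a cyclic permutation of $abc$ or of $c^{-1}b^{-1}a^{-1}$, contrary to the hypothesis.
\end{proof}

\begin{lemma}\label{punctures}
Let $N\subset\N$.
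\begin{enumerate}
\item If $N$ is finite, at most $|N|$ of the curves $\gamma_A$ with $A\subset N$ are inessential.
\item If $|N|\ge6$ and a homeomorphism $h$ preserves the isotopy class of each curve in $\Gamma_N$, then it also preserves the isotopy class of each inessential $\gamma_A$ with $A\subset N$.
\end{enumerate}
\end{lemma}

\begin{proof}
We work in $H_1(S;\Z/2)$, which has basis $[x_1],[x_2],\dots$. The classes $[\gamma_A]=\sum_{i\in A}[x_i]$ are distinct and nonzero. In particular, an inessential $\gamma_A$ surrounds a puncture.

Curves around distinct punctures have linearly independent classes. Indeed, let $c_1,\dots,c_m$ bound disjoint once-punctured discs. Removing the interiors of these discs leaves a connected surface, which is noncompact since $S$ has infinite type. So some properly embedded line comes out of the first puncture, crosses $c_1$ once, and misses the other $c_k$. Intersecting with this line shows that $[c_1]+\dots+[c_m]\ne0$. Part (1) follows by counting dimensions.

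For (2), fix $i\in N$ and choose five other indices in $N$. These five form ten pairs, and by (1) at most six of the curves on our six indices are inessential. So for some pair $\{j,k\}$ both $\gamma_{\{j,k\}}$ and $\gamma_{\{i,j,k\}}$ belong to $\Gamma_N$. Therefore $h$ fixes the sum of their classes, which is $[x_i]$. It follows that $h$ fixes $[\gamma_A]$ for every finite nonempty $A\subset N$. If $\gamma_A$ surrounds a puncture, then so does $h(\gamma_A)$, and by linear independence it is the same puncture.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
\textbf{Empty boundary.} Take $\Gamma=\Gamma_{\N}$, and suppose that $h$ preserves the isotopy class of each of its elements. By Lemma \ref{punctures}(2), $h$ preserves the isotopy class of every $\gamma_A$ with $|A|\le3$, so $h_*$ sends $w_A$ to a conjugate of $w_A^{\pm1}$. By Lemma \ref{algebra}, $h_*$ is inner. By Theorem \ref{BE}(a), $h$ is isotopic to the identity.

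By Lemma \ref{punctures}(1), at least $\binom n4-n$ of the curves $\gamma_A$ with $A\subset\{1,\dots,n\}$ and $|A|=4$ are essential. Their homology classes distinguish them from each other and from the elements of $\Gamma$. So $\Gamma$ omits infinitely many vertices of $\mathcal{C}(S)$.

\textbf{Nonempty boundary.} Fix a vertex $p\in\partial S$. A maximal tree in the $1$-skeleton gives countably many generators of $\pi_1(S,p)$, each of which runs along a tail, around an embedded circle and back. Perturb each generator to a simple loop meeting $\partial S$ only at $p$, and slide one of its ends a little along $\partial S$ to obtain an arc $\alpha_i$. Choose also an arc $\beta_j$ from $p$ to each other component of $\partial S$. Every path with endpoints on $\partial S$ is homotopic to a concatenation of the $\alpha_i$, the $\beta_j$, their reverses, and paths in $\partial S$.

Let $\Gamma$ consist of the essential arcs among the $\alpha_i$ and $\beta_j$. It omits all of the infinitely many vertices of $\mathcal{C}(S)$. If $h$ is as in the statement, then it fixes every path in $\partial S$, and so it preserves the homotopy classes of the inessential arcs as well as those of the arcs in $\Gamma$. Hence it preserves the homotopy class of every path with endpoints on $\partial S$, and Theorem \ref{BE}(b) applies.
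\end{proof}

For surfaces without boundary, the theorem is sometimes stated with the further conclusion that $\Gamma$ is locally finite, as in \cite{HH}. This too follows from the lemmas above.

\begin{lemma}\label{locfin}
If $\partial S=\varnothing$, there is a locally finite collection of essential curves such that any homeomorphism $h$ preserving each of their isotopy classes is isotopic to the identity.
\end{lemma}

\begin{proof}
Replace $G$ by its core, the union of its cyclically reduced closed edge paths. This is again a spine, and none of its edges cuts off a tree. So deleting finitely many vertices leaves finitely many components, each either finite or of infinite rank. Call a subgraph \emph{large} if it is finite, connected and of rank at least six. For each vertex $v$ choose a large subgraph $Y_v\ni v$ as far as possible from a fixed vertex $o$. By the preceding remark, the distance from $o$ to $Y_v$ tends to infinity with $v$. Thus the large subgraphs $Y_e=Y_v\cup e\cup Y_w$, one for each edge $e=vw$ of $G$, form a locally finite family.

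For each $e$, extend a maximal tree of $Y_e$ to a maximal tree of $G$. In the resulting basis, $\pi_1(Y_e)$ is generated by $\{x_i:i\in N\}$ for a finite set $N$ with $|N|\ge6$. Draw the finite collection $\Gamma_N$ within the triangles that meet $Y_e$. The union of these collections over all $e$ is locally finite.

Suppose that $h$ preserves the isotopy class of each of these curves. By Lemmas \ref{punctures}(2) and \ref{algebra}, $h_*$ acts on each $\pi_1(Y_e)$ as a conjugation. In the universal cover of $S$, let $\tilde e$ be an edge over $e$, and consider the component of the preimage of $Y_e$ that contains it. Then some lift $h_{\tilde e}$ of $h$ commutes with all deck transformations preserving that component. Two lifts that commute with the same nonabelian group of deck transformations are equal, since a nonabelian subgroup of a free group has trivial centralizer. So $h_{\tilde e}$ is unique. For the same reason, edges sharing a vertex over $v$ give the same lift, because both lifts commute with the corresponding conjugate of $\pi_1(Y_v)$. The preimage of $G$ is connected, so all the $h_{\tilde e}$ equal one lift $\tilde h$. For every deck transformation $t$ we get $t\tilde ht^{-1}=h_{t\tilde e}=\tilde h$. Hence $h_*$ is inner, and Theorem \ref{BE}(a) applies.
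\end{proof}

\appendix
\section{Appendix}

Here we prove Theorem \ref{BE}. The strategy of straightening and cutting is the classical one, as in \cite[\S4]{CC}, and we carry it out one triangle at a time. We use Alexander's trick, which says that a homeomorphism of a disc fixing the boundary pointwise is isotopic to the identity relative to the boundary. We also use the following statement about one curve or arc. It is \cite[Theorems 2.1 and 3.1]{Ep}, and is restated in \cite[\S4]{CC}.

\begin{theorem}\label{one}
Let $M$ be an orientable surface. Let $\alpha,\beta$ be either homotopic proper arcs, or freely homotopic embeddings of the circle in the interior of $M$ that are not null-homotopic. Then $f\circ\beta=\alpha$ for some homeomorphism $f$ isotopic to the identity relative to $\partial M$.
\end{theorem}

Let $M$ be a triangulated orientable surface, each of whose components has nonempty boundary. Call a homeomorphism $g$ of $M$ \emph{path-trivial} if it fixes $\partial M$ pointwise and $g\circ\alpha\simeq\alpha$ for every path $\alpha$ with endpoints on $\partial M$.

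\medskip
\emph{Cutting along an arc.} Let $g$ be path-trivial and let $\delta$ be a proper arc in the $1$-skeleton. By Theorem \ref{one}, after an isotopy relative to $\partial M$ we may assume that $g$ fixes $\delta$ pointwise. Since $g$ also fixes $\partial M$, it preserves the sides of $\delta$. So it induces a homeomorphism $g'$ of the surface $M'$ obtained by cutting along $\delta$, and $g'$ fixes $\partial M'$ pointwise.

The map $g'$ is again path-trivial. Indeed, a path in $M'$ with endpoints on $\partial M'$, when viewed in $M$, can be prolonged along $\delta$ to have endpoints on $\partial M$. It is therefore homotopic in $M$ to its image. The same then holds in $M'$, because each component of $M'$ is $\pi_1$-injective in $M$ by van Kampen's theorem.

\medskip
\emph{Proof of (b).} This part works for any connected orientable surface $S$ with nonempty boundary. List its triangles $\sigma_1,\sigma_2,\dots$ so that $\sigma_1$ has a side in $\partial S$ and each later triangle shares a side with an earlier one. The triangle $\sigma_1$ can be split off by at most two cuts as above. If the vertex opposite its boundary side is interior, the other two sides together form a proper arc. Otherwise each of them either lies in the boundary or is itself a proper arc. After these cuts, Alexander's trick makes the homeomorphism the identity on $\sigma_1$. On the remaining surface it is path-trivial, and $\sigma_2$ has a side in the boundary, so we can repeat.

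All these isotopies fix the boundaries of the cut surfaces, so they descend to $S$. We obtain homeomorphisms $h=h_0,h_1,h_2,\dots$ such that $h_n$ is the identity on $K_n=\partial S\cup\sigma_1\cup\dots\cup\sigma_n$ and is isotopic to $h_{n+1}$ relative to $K_n$. If the list of triangles is finite, we are done. Otherwise, run the isotopy from $h_n$ to $h_{n+1}$ during the time interval $[1-2^{-n},1-2^{-n-1}]$, and take the identity at time $1$. Each compact set lies in some $K_n$, so it is fixed pointwise at all times near $1$. The result is therefore an isotopy from $h$ to the identity relative to $\partial S$. \qed

\medskip
\emph{Proof of (a).} In the notation of \S\ref{method}, let $c$ be the embedded circle in $T\cup e_1$. Put the base point on $c$, so that $c$ represents $x_1$. Since $h_*$ is inner, Theorem \ref{one} lets us assume that $h$ fixes $c$ pointwise. The based automorphism $h_*$ is then conjugation by an element commuting with $x_1$, that is, by a power of $x_1$. After an isotopy that rotates $c$ through a suitable number of full turns, $h$ still fixes $c$ pointwise and $h_*$ is the identity.

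Some lift of $h$ to the universal cover now fixes the whole preimage of $c$ pointwise. Consequently every path with endpoints on $c$ is homotopic to its image. This preimage consists of more than one line, and each line separates the cover, so the lift cannot exchange the sides of any of them. Thus $h$ preserves the sides of $c$ and induces a homeomorphism of $S$ cut along $c$. The components of the cut surface are $\pi_1$-injective in $S$, because $x_1$ has infinite order, so this homeomorphism is path-trivial. Apply (b) to each component and reglue. \qed

\begin{thebibliography}{99}

\bibitem{CC} J.~Cantwell and L.~Conlon, \emph{Hyperbolic geometry and homotopic homeomorphisms of surfaces}, Geom. Dedicata 177 (2015), 27--42; arXiv:1305.1379.

\bibitem{CV} M.~Culler and K.~Vogtmann, \emph{Moduli of graphs and automorphisms of free groups}, Invent. Math. 84 (1986), 91--119.

\bibitem{DGN} S.~Das, S.~Gadgil and A.~K.~Nair, \emph{The Goldman bracket characterizes homeomorphisms between non-compact surfaces}, arXiv:2307.02769.

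\bibitem{Di} R.~Dickmann, \emph{Mapping class groups of surfaces with noncompact boundary components}, arXiv:2101.00564.

\bibitem{Ep} D.~B.~A.~Epstein, \emph{Curves on $2$-manifolds and isotopies}, Acta Math. 115 (1966), 83--107.

\bibitem{FM} B.~Farb and D.~Margalit, \emph{A primer on mapping class groups}, Princeton University Press, 2012.

\bibitem{Gr} E.~K.~Grossman, \emph{On the residual finiteness of certain mapping class groups}, J. London Math. Soc. (2) 9 (1974), 160--164.

\bibitem{HH} J.~Hern\'andez Hern\'andez and C.~E.~Hidber, \emph{First integral cohomology group of the pure mapping class group of a non-orientable surface of infinite type}, arXiv:2104.02684.

\bibitem{HMV} J.~Hern\'andez Hern\'andez, I.~Morales and F.~Valdez, \emph{The Alexander method for infinite-type surfaces}, arXiv:1703.00407.

\bibitem{Se} J.-P.~Serre, \emph{Trees}, Springer, 1980.

\bibitem{Sh} R.~Shapiro, \emph{An Alexander method for infinite-type surfaces}, arXiv:2107.06909.

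\bibitem{Wh} J.~H.~C.~Whitehead, \emph{The immersion of an open $3$-manifold in Euclidean $3$-space}, Proc. London Math. Soc. (3) 11 (1961), 81--90.

\end{thebibliography}

\end{document}
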